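\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Weil}{\mathfrak{R}}
\newcommand{\Gr}{\mathrm{Gr}^{\mathrm{RP}}}
\newcommand{\RPS}{\mathrm{RPS}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Spec}{Spec}
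\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\dlog}{dlog}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation and Conventions}

\begin{document}

\title[Relatively perfect cycle class maps in all degrees]{Relatively perfect cycle class maps in all degrees and their cokernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semi-abelian variety over a complete discrete valuation field of mixed characteristic whose residue field has a finite $p$-basis. Bertapelle and Suzuki embedded the completed Greenberg transform of the N\'eron model of $G$ into the first relatively perfect nearby cycle of $T_pG$. We construct such an embedding in every degree $q+1$, for the motive $G\otimes\Z(q)$, and determine its cokernel up to isogeny in terms of the Gauss--Manin connection. This gives a necessary and sufficient condition for it to be an isomorphism. The main tool is a computation of the Galois cohomology of de Rham representations in the imperfect residue field case. We also show that the embedding theorem is false for general motives and degrees.
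\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}
Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$ whose residue field $k$ satisfies $[k:k^p]=p^r<\infty$. The \emph{relatively perfect nearby cycle} functors $R^m\Psi$ of Kato and Suzuki \cite{KS19} turn the $p$-adic Galois cohomology of $K$ into group schemes over $k$. For a semi-abelian variety $G$ over $K$ with N\'eron model $\cG$, Bertapelle and Suzuki \cite[Theorem 1.2]{BS24} construct a cycle class map
\[
 \Gr(\cG)^{\wedge_p}\to R^1\Psi(T_pG)
\]
on the $p$-adic completion of their relatively perfect Greenberg transform. They prove that it is a closed immersion, and that it is onto when $G$ is a torus. They leave open the cases of higher degrees and of other motives \cite[Section 1.1]{BS24}, and they do not determine the cokernel.

This paper has two goals. The first is to construct a closed immersion of this kind in each degree $q+1$, for the motive $G(q)=G\otimes\Z(q)$. The second is to find its cokernel. The answer is governed by a differential equation over $K$, and already in degree $1$ it differs from what perfect residue fields suggest. For perfect $k$, the map is never onto for a non-zero abelian variety. For imperfect $k$, it is onto for every elliptic curve with $dj\neq0$, unless the curve has good ordinary reduction. Both goals are reached through a theorem on arbitrary de Rham representations, which applies to the $p$-adic realization of any motive.

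Here is the earlier work on which we build or which is closest to ours. For perfect $k$, the cokernel for an abelian variety can be read off from B\'egueri's duality \cite{Beg81}. For $G=\Gm$, surjectivity in all degrees is essentially the theorem of Bloch and Kato \cite{BK86}. Images of Galois symbols of abelian varieties over finite extensions of $\Q_p$ are studied by Gazaki \cite{Gaz17}. The dual exponential map in higher degrees is due to Kato \cite{Kat99}; see also Zerbes \cite{Zer11}. For imperfect $k$, the group $H^1(K,V)$ was computed by Hyodo for Tate twists and by Ohkubo for certain representations coming from a subfield with perfect residue field; see \cite{Ohk13}. Colmez and Nizio\l{} \cite{CN17} compare the syntomic and the Galois cohomology of $\Z_p(n)$ in degrees at most $n$. We need the degrees above $n$ as well, and general coefficients. We borrow from \cite{CN17} the passage from group cohomology to a de Rham complex, and from Berger \cite{Ber02} the use of differential equations on annuli. For finite $k$, the complex $C_{\st}$ of Section \ref{s:st} is classical; see \cite{Nek93}.

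\subsection{Main results}
As in \cite{BS24}, write $h(R)$ for Kato's canonical lifting of a relatively perfect $k$-algebra $R$ to $\cO_K$, and $\Ab(k_{\RPS})$ for the category of \'etale sheaves on relatively perfectly smooth $k$-schemes. For a complex $\mathcal F$ on the big \'etale site of $K$, the sheaf $R^m\Psi\mathcal F\in\Ab(k_{\RPS})$ is associated with $R\mapsto H^m(h(R)_K,\mathcal F)$. It is representable if $\mathcal F$ is a finite $p$-primary Galois module \cite[Proposition 9.6]{BS24}. For a $\Z_p$-representation $T$ we put $R^m\Psi(T)=\varprojlim_nR^m\Psi(T/p^n)$, an affine group scheme. With $G(q)$ the \'etale motivic complex recalled in Section \ref{s:cycle}, set
\[
 \cK_q(G)=R^q\Psi(G(q)).
\]

Let $\Omega^j_K$ be the space of continuous differential $j$-forms of $K$, of dimension $\binom rj$. Let $D=D_{\dR}(V_pG)$. This is a filtered $K$-vector space with an integrable connection $\nabla$, and $\dim\Fil^0D$ is the dimension of the abelian quotient of $G$. If $G$ is an abelian variety, then $D$ is the dual of $H^1_{\dR}(G/K)$ with the Gauss--Manin connection (spread $G$ out over a smooth $\Q_p$-variety and pull back \cite[Theorem 1.10]{Sch13}). Choose an $\cO_K$-lattice $\Lambda\subset\Fil^0D\otimes\Omega^q_K$. Derivations of $\cO_K$ extend uniquely to $h(R)$, so
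\[
 \cZ^q(G)\colon R\mapsto\Ker\bigl(\nabla\colon\Lambda\otimes h(R)\to D\otimes\Omega_K^{q+1}\otimes h(R)\bigr)
\]
is a closed subgroup of the Greenberg transform of the vector group $\Lambda$. Up to isogeny it does not depend on $\Lambda$. Finally, let $f$ be the $p$-rank of the maximal abelian variety quotient of $\cG^0\times_{\cO_K}\overline k$.

\begin{theorem}\label{t:main}
Let $G$ be a semi-abelian variety over $K$ and let $q\ge0$.
\begin{enumerate}
\item\label{m:zero} The natural morphism $\Gr(\cG)\to\cK_0(G)$ in $\Ab(k_{\RPS})$ is an isomorphism.
\item\label{m:rep} For every $n$, the sheaf $\cK_q(G)/p^n$ is an affine relatively perfectly smooth group scheme, and the cycle class map embeds it as a closed subgroup of $R^{q+1}\Psi(G[p^n](q))$. In the limit we get a closed immersion
\[
 \cl^{q+1}\colon\cK_q(G)^{\wedge_p}\to R^{q+1}\Psi(T_pG(q)).
\]
\item\label{m:eps} A $p$-power multiple of the dual exponential map defines a morphism of group schemes
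\[
 \varepsilon\colon R^{q+1}\Psi(T_pG(q))\to\cZ^q(G).
\]
We have $\varepsilon\circ\cl^{q+1}=0$, and a power of $p$ kills the cokernel of $\varepsilon$.
\item\label{m:ker} If $q\ge1$, the kernel of $\varepsilon$ is the image of $\cl^{q+1}$. If $q=0$, the quotient of the kernel by the image is pro-\'etale, with group of geometric points isomorphic to $\Z_p^f$.
\end{enumerate}
\end{theorem}

Statement \eqref{m:zero} settles a point left open after \cite[Definition 9.10]{BS24}, and it identifies $\cl^1$ with the map of Bertapelle and Suzuki. There is no hypothesis on $p$, on the ramification of $K$ or on the reduction of $G$.

\begin{corollary}\label{c:main}
The morphism $\cl^{q+1}$ is an isomorphism if and only if $\cZ^q(G)=0$ and, when $q=0$, also $f=0$. In particular:
\begin{enumerate}
\item For a torus, $\cl^{q+1}$ is an isomorphism for all $q$. If $\cl^{r+1}$ is an isomorphism, then $G$ is a torus.
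\item If the Kodaira--Spencer map $\Fil^0D\to(D/\Fil^0D)\otimes\Omega^1_K$ is injective, then the cokernel of $\cl^1$ is pro-\'etale of rank $f$.
\item For an elliptic curve with $dj\ne0$ in $\Omega^1_K$, the map $\cl^1$ is an isomorphism if and only if the curve does not have good ordinary reduction.
\end{enumerate}
\end{corollary}

The next two theorems concern more general coefficients. By Proposition \ref{p:points}, they describe the points of the corresponding nearby cycles after inverting $p$. For a de Rham representation $V$, let $\DR(V)$ be the filtered de Rham complex of $D_{\dR}(V)$. The dual exponential map, recalled in Section \ref{s:exp}, is a homomorphism
\[
 \exp^*\colon H^m(K,V)\to H^{m-1}(\Fil^0\DR(V)).
\]
We denote its kernel by $H^m_g(K,V)$.

\begin{theorem}\label{t:exp}
Assume that $k$ is separably closed. Let $V$ be a de Rham representation with Hodge--Tate weights at most $n$. Then $\exp^*$ is bijective for $m>n$ and surjective for $m=n$.
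\end{theorem}

In fact we compute all degrees for semistable $V$, after a finite extension of $K$ (Theorem \ref{t:triangle}). Write $\Kum(G)=G(K)^{\wedge_p}\otimes\Q\subset H^1(K,V_pG)$ for the space of Kummer classes.

\begin{theorem}\label{t:symbols}
Assume that $k$ is separably closed. Let $G_1,\dots,G_m$ be semi-abelian varieties over $K$, with $m\ge1$, and $V=V_pG_1\otimes\dots\otimes V_pG_m$. There is a finite extension $L/K$ such that
\[
 H^m_g(K,V)=\cores_{L/K}(S_L)+\{p\}\cup H^{m-1}_g(K,V(-1)),
\]
where $S_L$ is the span of the products $x_1\cup\dots\cup x_m$ with $x_i\in\Kum(G_{i,L})$. If some $G_i$ is a torus, the second summand is contained in the first.
\end{theorem}

One would like Theorem \ref{t:main} \eqref{m:rep} to hold for every motive in every degree. This is false, already for $\Z(2)$ in degree $1$ and perfect $k$ (Proposition \ref{p:counter}). For the tensor products of Theorem \ref{t:symbols} we prove only the statement on points, and we make no claim of representability.

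\subsection{Organization}
Section \ref{s:points} reduces questions on relatively perfect groups to their points in large fields. Section \ref{s:exp} recalls the dual exponential map. Section \ref{s:annuli} contains a computation over a subfield with perfect residue field, from which Section \ref{s:st} deduces Theorem \ref{t:exp}. Theorem \ref{t:symbols} is proved in Section \ref{s:kummer}. Theorem \ref{t:main}, its corollary and the counterexample are proved in Section \ref{s:cycle}.

\begin{notation}
Group schemes are commutative and N\'eron models are locally of finite type. Galois cohomology is continuous, and $\Gal_K$ is the absolute Galois group of $K$. The cyclotomic character $\chi$ has Hodge--Tate weight $1$. Thus $V$ has weights at most $n$ if and only if $\Fil^{-n}D_{\dR}(V)=D_{\dR}(V)$. The term of degree $j$ of $\Fil^a\DR(V)$ is $\Fil^{a-j}D_{\dR}(V)\otimes\Omega_K^j$. We write $[X\to Y]$ for a mapping fiber, and $\{a_1,\dots,a_q\}$ for the cup product of the Kummer classes of $a_1,\dots,a_q\in K^\times$.
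\end{notation}

\section{Points of relatively perfect groups}\label{s:points}

Let $\cP$ be the category of group schemes relatively perfectly of finite presentation over $k$ that are killed by a power of $p$. Its objects are relative perfections of smooth affine groups. It is an abelian subcategory of $\Ab(k_{\RPS})$, and also of the category of \'etale sheaves on all relatively perfect $k$-schemes \cite[Propositions 8.7, 8.12, 8.17]{BS24}. Its epimorphisms have sections \'etale locally, so they are faithfully flat.

Let $\widehat\cP$ be the category of affine group schemes that are inverse limits of sequences in $\cP$. After reindexing, a morphism in $\widehat\cP$ is a limit of morphisms in $\cP$ \cite[Proposition 8.5]{BS24}. Inverse limits of affine group schemes are exact. Hence $\widehat\cP$ is stable under kernels and cokernels, and these are computed termwise. The idea of studying such groups through their points in fields is taken from Suzuki \cite{Suz20}.

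\begin{definition}
A \emph{test field} is a separably closed field $k'$ that is relatively perfect over $k$. We then write $K'=h(k')_K$. A test field is \emph{large} if it is $\aleph_1$-saturated.
\end{definition}

Saturation means that a countable system of first-order conditions with parameters has a solution as soon as each finite subsystem has one. Any test field embeds in a large one, namely a non-principal ultrapower with countable index set. A finite extension of an $\aleph_1$-saturated field is $\aleph_1$-saturated.

\begin{proposition}\label{p:large}
Let $k'$ be a large test field.
\begin{enumerate}
\item For an inverse sequence $(P_n)$ in $\cP$, we have $\varprojlim^1P_n(k')=0$.
\item The functor $P\mapsto P(k')$ on $\widehat\cP$ is exact and faithful.
\item If $P\in\widehat\cP$ and $P(k')$ is torsion, then a power of $p$ kills $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
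The relative perfection of an algebraic group is the limit of its iterated Weil restrictions along Frobenius, and the transition maps are bijective on $k'$-points. A morphism in $\cP$ is defined at a finite stage. So the groups $P_n(k')$ and the maps between them are definable in $k'$.

(1) Let $\tau$ denote the transition maps. Given $(y_n)$, any finite part of the system $x_n-\tau x_{n+1}=y_n$ is solvable. Hence so is the whole system.

(2) The functor is exact on $\cP$ because $k'$ is separably closed, and hence on $\widehat\cP$ by (1). If $\varprojlim P_n\ne0$, there is an $n$ such that $P_m\to P_n$ is non-zero for all $m\ge n$. These maps are non-zero on $k'$-points, which are dense \cite[Proposition 8.15]{BS24}. Saturation gives a compatible sequence with $x_n\ne0$.

(3) By Baire's theorem, one of the closed subgroups $P(k')[p^c]$ of $\varprojlim P_n(k')$ is open. The quotient by an open subgroup has finite exponent. Now use (2).
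\end{proof}

\begin{proposition}\label{p:points}
For a finite $p$-primary Galois module $N$ and a test field $k'$, we have $(R^m\Psi N)(k')=H^m(K',N)$. If $k'$ is large, then for a $\Z_p$-representation $T$,
\[
 R^m\Psi(T)(k')=\varprojlim_nH^m(K',T/p^n)=H^m(K',T).
\]
\end{proposition}

\begin{proof}
The field $k'$ is separable over $k$, hence a filtered colimit of smooth $k$-algebras. So it is the filtered colimit of the relatively perfectly smooth algebras $R$ mapping to it. As $k'$ is separably closed, sheafification does not affect colimits over this system. By finite presentation,
\[
 (R^m\Psi N)(k')=\varinjlim H^m(h(R)_K,N)=H^m(A_K,N),\qquad A=\varinjlim h(R).
\]
The ring $A$ is henselian along $p$ with completion $h(k')$. The first claim now follows from the Fujiwara--Gabber theorem \cite[Theorem 6.11]{BM21}, which says that such a completion does not change the torsion \'etale cohomology of $A[1/p]$. The second follows from Proposition \ref{p:large} (1).
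\end{proof}

\begin{proposition}\label{p:natural}
Let $P,Q\in\cP$. A family of homomorphisms $P(k')\to Q(k')$, natural in the test field $k'$, comes from a unique morphism $P\to Q$.
\end{proposition}

\begin{proof}
By Galois descent the family extends to all relatively perfect fields over $k$. The scheme $P$ is a finite disjoint union of integral schemes \cite[Proposition 8.13]{BS24}. Evaluating at the generic points gives a morphism $g\colon U\to Q$ on a dense open $U\subset P$. By naturality, $g(x)=g(x+z)-g(z)$ at the generic points of $P\times P$. Thus $g$ comes from a generically additive rational map of smooth algebraic groups. Such a map extends to a homomorphism, by this same formula. Every $x\in P(k')$ is a difference $(x+z)-z$ of generic points with values in a larger test field. So the extension induces the given family. Uniqueness holds because $P$ is reduced.
\end{proof}

\section{The dual exponential map}\label{s:exp}

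Let $C$ be the completed algebraic closure of $K$. Let $B_{\cris}$ and $B_{\dR}$ be Fontaine's rings for $C$, and $t=\log[\epsilon]$. We write $\cO B_{\cris}$, $\cO B_{\st}$ and $\cO B_{\dR}$ for the larger rings with connection by which crystalline, semistable and de Rham representations of $\Gal_K$ are defined; see \cite{Bri06}, \cite{Ohk13}. Let $u_1,\dots,u_r\in\cO_K$ lift a $p$-basis of $k$. Let $K^{\mathrm{pf}}$ be the completion of $K(u_1^{1/p^\infty},\dots,u_r^{1/p^\infty})$, a field with perfect residue field. We use the following known results.

\begin{itemize}
\item (Hyodo, Kato; \cite{Hyo86}, \cite{Kat99}, \cite[Section 2]{Bri06}.) The complex $\cO B_{\dR}\otimes\Omega_K^\bullet$ is a filtered resolution of $B_{\dR}$. The group $H^i(K,\gr^a\cO B_{\dR})$ is $K$ for $(i,a)=(0,0)$, is $K\log\chi$ for $(i,a)=(1,0)$, and is zero otherwise.
\item (Morita \cite[Theorem 1.1, Corollary 1.2]{Mor14}; see also \cite{Ohk13}.) A representation of $\Gal_K$ is de Rham if and only if it is potentially semistable, and this can be tested over $K^{\mathrm{pf}}$.
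\end{itemize}

Let $V$ be de Rham and take $s>0$ with $\Fil^s\DR(V)=0$. The first result gives a canonical decomposition
\begin{equation}\label{e:dec}
 H^m(K,V\otimes B^+_{\dR}/t^s)=H^m(\Fil^0\DR(V))\oplus\log\chi\cup H^{m-1}(\Fil^0\DR(V)).
\end{equation}
For $x\in H^m(K,V)$, the second component of its image is $\exp^*(x)$, by definition. The first summand of \eqref{e:dec} is the kernel of the cup product with $\log\chi$. Hence $\exp^*$ is identified with the natural map
\begin{equation}\label{e:intrinsic}
 H^m(K,V)\to H^m(K,V\otimes B_{\dR}^+/t^s)/\Ker(\log\chi\cup{-}).
\end{equation}
This map commutes with restriction and corestriction along a finite extension $L/K$. So the map for $K$ is a direct summand of the map for $L$.

\begin{lemma}\label{l:g}
A class in $H^1(K,V)$ lies in $H^1_g(K,V)$ if and only if the corresponding extension of $\Q_p$ by $V$ is potentially semistable.
\end{lemma}

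\begin{proof}
We have $\exp^*(x)=0$ if and only if $x$ vanishes in
\[
 H^1(K,V\otimes\Fil^0\cO B_{\dR}/\Fil^s)=\Fil^0D_{\dR}(V)\log\chi.
\]
This holds for a de Rham extension. Conversely, assume it holds, and apply the $\Gal_{K^{\mathrm{pf}}}$-equivariant retraction $\cO B_{\dR}\to B_{\dR}$, $u_i\mapsto[u_i^\flat]$. Then $x$ vanishes in $H^1(K^{\mathrm{pf}},V\otimes B^+_{\dR}/t^s)=H^1(K^{\mathrm{pf}},V\otimes B^+_{\dR})$. So the extension is de Rham over $K^{\mathrm{pf}}$, and Morita's theorem applies.
\end{proof}

The same resolution shows that $H^i(K,C(q))\cong\Omega^q_K$ for $i=q,q+1$, and that the other groups vanish. Now let $V=V_pG(q)$ and $D=D_{\dR}(V_pG)$. The complex $\Fil^0\DR(V)$ starts in degree $q$, and
\begin{equation}\label{e:Z}
 H^q(\Fil^0\DR(V))=\Ker(\nabla\colon\Fil^0D\otimes\Omega_K^q\to D\otimes\Omega_K^{q+1}).
\end{equation}
The Hodge--Tate projection $V_pG\otimes C\to\Fil^0D\otimes_KC$, twisted by $q$, extends to the projection of resolutions
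\[
 \gr^q(D\otimes\cO B_{\dR}\otimes\Omega^\bullet_K)\to\gr^0D\otimes\gr^q(\cO B_{\dR}\otimes\Omega_K^\bullet).
\]
Therefore $\exp^*$ in degree $q+1$ is the induced map
\begin{equation}\label{e:HT}
 H^{q+1}(K,V_pG(q))\to\Fil^0D\otimes H^{q+1}(K,C(q))\cong\Fil^0D\otimes\Omega^q_K.
\end{equation}

\section{Period rings of annuli}\label{s:annuli}

In this section, $F$ is a complete discrete valuation field of mixed characteristic that contains $\mu_{p^2}$ and has algebraically closed residue field $\kappa$. Put $F_0=W(\kappa)[1/p]$ and let $C_F$ be the completed algebraic closure of $F$. Completed tensor products are over $F_0$ unless another base is shown.

For a perfectoid field $C'\supset C_F$ and an interval $J=[a_1,a_2]$ with positive rational endpoints, let $B_J(C')$ be the Banach ring of the annulus $|p|^{a_2}\le|[p^\flat]|\le|p|^{a_1}$ of Fargues and Fontaine (\cite{FF18}, \cite{KL15}). Frobenius maps $B_J(C')$ onto $B_{J/p}(C')$. Put $b_J=B_J(C_F)$ and $b_{\dR}=B_{\dR}(C_F)$.

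We always take $J\subset(1/p,p)$. For $n\ge0$, the element $[\epsilon]^{1/p^n}-1$ has one zero of each radius $p^i$ with $i\ge n$. Its Gauss valuation at the radius $\rho$ is $\sum_{i\ge n}\min(1,\rho/p^i)$. This gives the first two of the following properties. The third holds because the elements $[p^\flat]^{pn}/n!$ are bounded in $b_J$.
\begin{itemize}
\item[(B1)] We have $|t|<|p|^{1/(p-1)}$ in $b_J$. If $1\notin J$, then $t$ is a unit. If $1\in J$, then $B_J(C')/t^s=B^+_{\dR}(C')/t^s$.
\item[(B2)] For $\alpha\in\Z[1/p]\setminus\Z$, the element $[\epsilon]^\alpha-1$ is a unit of $b_J$. Its inverse is bounded independently of $\alpha$, and $|t/([\epsilon]^\alpha-1)|\le|p|^{1/p}$.
\item[(B3)] The ring $\varphi(B_{\cris}(C'))$ is contained in $B_J(C')[1/t]$.
\end{itemize}

Let $E$ be a Banach space over $F_0$ with trivial Galois action. It has an orthonormal basis for an equivalent norm. So $E\ctensor-$ is exact on Banach spaces and commutes with forming continuous cochains. By Tate \cite{Tat67}, we get
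\begin{equation}\label{e:Tate}
 R\Gamma(F,E\ctensor C_F(j))\simeq
 \begin{cases}E_F\oplus E_F\log\chi\,[-1]&(j=0),\\0&(j\ne0),\end{cases}
\end{equation}
where $E_F=E\otimes_{F_0}F$. Let $y(g)=\log(g[p^\flat]/[p^\flat])\in\Z_pt$ be the Kummer cocycle of $p$.

\begin{proposition}\label{p:annulus}
Let $I\subset(1/p,p)$ be a compact interval, possibly a point. Put $H^i=\varinjlim_JH^i(F,E\ctensor b_J)$, where $J$ runs over the intervals containing $I$ in their interior. Then $H^0=E$, and $H^i=0$ for $i\ge2$. The map $E\to H^1$, $e\mapsto ey$, is injective. It is bijective if $1\notin I$. If $1\in I$, reduction modulo $t$ identifies its cokernel with $H^1(F,E\ctensor C_F)$.
\end{proposition}

\begin{proof}
Let $H=\Ker\chi\subset\Gal_F$, and let $\gamma$ generate $\Gamma=\Gal_F/H\cong\Z_p$. Fix $J$, and a second interval $J_1$ of the system lying in the interior of $J$. The Tate--Sen conditions hold for $b_J$ \cite[Proposition 1.1.12]{Ber08}. Thus $R\Gamma(H,b_J)=b_J^H$, and for large $n$ there is a $\Gamma$-stable decomposition $b_J^H=\cA_J\oplus\cA_J^\perp$ of $\cA_J$-modules with $\gamma-1$ invertible on $\cA_J^\perp$. Here $\cA_J$ is the ring of functions on a closed annulus over $F_0$. Its coordinate $Z$ is the image under $\varphi^{-n}$ of an overconvergent lift of a uniformizer of the field of norms. We take the same $n$ for $J$ and $J_1$. Then the annulus of $\cA_{J_1}$ is strictly smaller at both ends. We get
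\[
 R\Gamma(F,E\ctensor b_J)\simeq R\Gamma(\Gamma,E\ctensor\cA_J),\qquad
 H^1(F,E\ctensor b_J/t)=H^1(\Gamma,E\ctensor\cA_J/t).
\]
Hence the cohomology vanishes in degrees at least $2$, and reduction modulo $t$ is surjective in degree $1$.

For large $n$, the annulus is \'etale over the line with coordinate $[\epsilon]^{1/p^n}-1$, so $dt$ generates its differentials. Small elements $g\in\Gamma$ act on $\cA_J$ by operators close to $1$, and $\Theta=\log g/\log\chi(g)$ is the derivation $t\,d/dt$ \cite[Section 4]{Ber02}. For such $g\ne1$, the operator $g-1$ is $\Theta$ times an invertible operator. It follows that $H^0(\Gamma,E\ctensor\cA_J)=E$. It also follows that differentiating cocycles at $1$ embeds $H^1(\Gamma,E\ctensor\cA_J)$ into the cokernel of $\Theta$.

Suppose that a class vanishes modulo $t$. Its derivative is then $t\phi$ for some $\phi\in E\ctensor\cA_J$. Integrating Laurent series term by term, we can write
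\[
 \phi\,dt=e\dlog Z+d\psi\qquad(e\in E,\ \psi\in E\ctensor\cA_{J_1}).
\]
So over $J_1$ the derivative is $e\,\Theta(Z)/Z$ modulo the image of $\Theta$. Taking residues shows that $e\,\Theta(Z)/Z$ lies in this image only if $e=0$.

It remains to see that $\Theta(Z)/Z$ corresponds to a non-zero rational multiple of $y$. Let $\overline Z\in C_F^\flat$ be the reduction of $Z$. For large $n$, overconvergence gives $|Z/[\overline Z]-1|<1$ in $b_J$. Hence $Z^m=[p^\flat]^{m'}[c]w$ for some integers $m,m'>0$, some $c\in\kappa^\times$ and some $w\in b_J$ with $|w-1|<1$. Then $\log(gZ^m/Z^m)=m'y(g)+(g-1)\log w$, and the left side has derivative $m\Theta(Z)/Z$.
\end{proof}

\section{Cohomology of semistable representations}\label{s:st}

\begin{definition}
We call $K$ \emph{standard} if $k$ is separably closed and $K$ has a closed subfield $F$, as in Section \ref{s:annuli}, that contains a uniformizer of $K$.
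\end{definition}

By Epp's theorem (\cite{Epp73}; see \cite[Section 1]{Ohk13}), any $K$ has a finite extension $L$ with a uniformizer lying in a closed subfield that contains $\mu_{p^2}$ and has perfect residue field. If $k$ is separably closed, such an $L$ is standard: replace the subfield by its completed maximal unramified extension.

In this section $K$ is standard. Choose a Cohen ring $\cO_{K_0}\subset\cO_K$ containing the $u_i$, with Frobenius $\varphi(u_i)=u_i^p$. Then $K=F\otimes_{F_0}K_0$. We take $\cO B_{\st}=\cO B_{\cris}[\ell]$ with $\ell=\log([p^\flat]/p)$ and $N\ell=-1$, and we put $\ell_i=\log([u_i^\flat]/u_i)$.

Let $V$ be semistable and $M=D_{\st}(V)$. This $K_0$-vector space carries $\varphi$, $N$ and an integrable connection $\nabla=\sum\nabla_i\dlog u_i$. The connection is quasi-nilpotent; in particular some $\cO_{K_0}$-lattice is stable under the $\nabla_i$. We give $M$ the norm of this lattice. Let $M^\bullet=M\otimes\Omega^\bullet_{K_0}$ be the de Rham complex, so that $\DR(V)=F\otimes_{F_0}M^\bullet$. Define
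\begin{align*}
 S_\varphi(V)&=[M^\bullet\xrightarrow{1-\varphi}M^\bullet],\\
 C_f(V)&=[S_\varphi(V)\to\DR(V)/\Fil^0],\\
 C_{\st}(V)&=[C_f(V)\xrightarrow{N}S_\varphi(V(-1))].
\end{align*}
Here $S_\varphi(V(-1))$ is the fiber of $1-p\varphi$ on $M^\bullet$. The map in the second line is defined on the first copy of $M^\bullet$. These complexes are exact functors of $V$.

\begin{theorem}\label{t:triangle}
There is a long exact sequence
\[
 \cdots\to H^m(C_{\st}(V))\to H^m(K,V)\xrightarrow{\exp^*}H^{m-1}(\Fil^0\DR(V))\to H^{m+1}(C_{\st}(V))\to\cdots.
\]
The first map is functorial and commutes with the connecting maps of short exact sequences of semistable representations.
\end{theorem}

We first descend from $K$ to $F$. Let $\cW_J^\bullet=(M^\bullet\ctensor b_J)[1/t]$, with $g\in\Gal_F$ acting by $\exp(y(g)N)\circ(1\otimes g)$. If $1\in J$, the map
\[
 \iota=\exp(\ell N)\colon\cW_J^\bullet\to\DR(V)\ctensor_Fb_{\dR}
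\]
is an equivariant map of complexes, since $g\ell=\ell+y(g)$. We then let $\Fil^a\cW^\bullet_J$ be the inverse image of the tensor product filtration. If $1\notin J$, we put $\Fil^a\cW_J^\bullet=\cW_J^\bullet$. Write $B_J=B_J(C)$.

\begin{proposition}\label{p:descent}
There are quasi-isomorphisms
\[
 R\Gamma(K,V\otimes t^aB_J)\simeq R\Gamma(F,\Fil^a\cW_J^\bullet).
\]
They are given by natural maps between exact functors of $V$. They are compatible with $\varphi$, with changes of $a$ and $J$, and with the cup product with $\log\chi$.
\end{proposition}

\begin{proof}
Apply the $\varphi$-equivariant retraction $\cO B_{\st}\to B_{\cris}$, given by $u_i\mapsto[u_i^\flat]$ and $\ell\mapsto0$, to the comparison isomorphism of $V$. This gives $V\otimes B_{\cris}\cong M\otimes_{K_0}B_{\cris}$, where $K_0$ maps to $W(\cO_C^\flat)[1/p]$ by $u_i\mapsto[u_i^\flat]$. In a basis of $M$ taken from $\varphi(M)$, the matrix of this isomorphism is invertible over $\varphi(B_{\cris})$. By (B3) we obtain
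\begin{equation}\label{e:period}
 V\otimes B_J[1/t]\cong M\otimes_{K_0}B_J[1/t].
\end{equation}
An element killed by $\nabla$ and $N$ is recovered from its retraction by the Taylor formula $\exp(\ell N+\sum\ell_i\nabla_i)$. This has two consequences. First, for $1\in J$, the submodule $V\otimes t^aB_J$ is the inverse image of $\Fil^a(D_{\dR}(V)\otimes_KB_{\dR})$ under $\exp(\ell N)$. Second, $g\in\Gal_K$ acts on the right side of \eqref{e:period} by
\begin{equation}\label{e:action}
 m\otimes b\mapsto g(b)\exp\Bigl(y(g)N+t\sum_ic_i(g)\nabla_i\Bigr)m,
 \qquad g(u_i^\flat)=\epsilon^{c_i(g)}u_i^\flat.
\end{equation}
Indeed, the series converges over $B_J$ by (B1). It suffices to check the formula when $1\in J$, and then $B_J[1/t]$ embeds in $B_{\dR}$.

Let $K_\infty=K\overline F(u_1^{1/p^\infty},\dots,u_r^{1/p^\infty})$. Its Galois group over $K$ is $\Delta\rtimes\Gal_F$ with $\Delta=\prod_i\Delta_i$ and $\Delta_i\cong\Z_p(1)$. Its completion is the perfectoid field $W(k^{1/p^\infty})[1/p]\ctensor C_F$. Therefore
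\[
 B_J(\widehat K_\infty)=\widehat{\bigoplus_\alpha}\,(K_0\ctensor b_J)[u^\flat]^\alpha,
 \qquad\alpha\in(\Z[1/p]\cap[0,1))^r.
\]
By almost purity \cite{KL15}, we have $R\Gamma(K_\infty,B_J)=B_J(\widehat K_\infty)$ and $R\Gamma(K_\infty,C)=\widehat K_\infty$. It follows that
\begin{equation}\label{e:sum}
 R\Gamma(K_\infty,V\otimes t^aB_J)=\widehat{\bigoplus_\alpha}\,(\Fil^a\cW^0_J)[u^\flat]^\alpha.
\end{equation}
For $1\notin J$ this is immediate. For $1\in J$, intersect both modules with the submodules $M\otimes t^jB_J$. The claim is clear on $M\otimes t^jB_J$ for large $j$. It is also clear on the finitely many remaining graded pieces, which are $\Fil^{a-j}D_{\dR}(V)\otimes_KC(j)$.

Let $\gamma_i\in\Delta_i$ satisfy $c_i(\gamma_i)=1$. It acts on the summand of index $\alpha$ by $[\epsilon]^{\alpha_i}\exp(t\nabla_i)$. Suppose $\alpha_i\ne0$. By (B1) and (B2), the operator $\gamma_i-1$ is invertible on $(M\ctensor t^jb_J)[u^\flat]^\alpha$, with inverse bounded independently of $\alpha$. The same holds on the graded pieces, where $\gamma_i$ acts by a non-trivial root of unity. Group the non-zero $\alpha$ by their first non-zero coordinate. We see that only $\alpha=0$ contributes to the $\Delta$-cohomology of \eqref{e:sum}.

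Let $\mathfrak a_i\subset\Z_p[[\Delta_i]]$ be the augmentation ideal. The completed tensor product of the complexes $\mathfrak a_i\to\Z_p[[\Delta_i]]$ is a $\Gal_F$-equivariant free resolution of $\Z_p$ over $\Z_p[[\Delta]]$. We use it to compute $R\Gamma(\Delta,\Fil^a\cW_J^0)$. For $I\subset\{1,\dots,r\}$ and $w\in\Fil^a\cW^0_J$, send
\[
 t^{-|I|}w\dlog u_I\quad\text{to the cochain}\quad
 \bigotimes_{i\in I}a_i\mapsto\Bigl(\prod_{i\in I}\frac{a_i}{\log\gamma_i}\Bigr)w.
\]
The quotients are power series in $\log\gamma_i=t\nabla_i$. They converge by (B1), and for $a_i=\gamma_i-1$ so do their inverses. They preserve the filtration by Griffiths transversality. The elements on the left span $\Fil^a\cW_J^{|I|}$. We thus get an isomorphism of complexes from $\Fil^a\cW_J^\bullet$ to the cochain complex. It is equivariant because $\Gal_F$ multiplies both $t$ and $\log\gamma_i$ by $\chi$. It commutes with $\varphi$ because $\varphi$ fixes $t^{-1}\dlog u_i$. Taking $\Gal_F$-cohomology finishes the proof.
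\end{proof}

\begin{proof}[Proof of Theorem \ref{t:triangle}]
Fix $a\in(1/p,1)$. For $1/p<a_1<a<a_2<1$, put $J=[a_1,pa_2]$ and $J'=[a_1,a_2]$. The sequence
\[
 0\to\Q_p\to B_J\xrightarrow{1-\varphi}B_{J'}\to0
\]
is exact, since it computes the cohomology of the structure sheaf of the Fargues--Fontaine curve \cite{FF18}. Write $\DR=\DR(V)$, fix $s>0$ with $\Fil^s\DR=0$, and set
\begin{align*}
 A&=\varinjlim\bigl[R\Gamma(F,M^\bullet\ctensor t^{-s}b_J)\xrightarrow{1-\varphi}R\Gamma(F,M^\bullet\ctensor b_{J'})\bigr],\\
 Q&=R\Gamma\bigl(F,(\DR\ctensor_Ft^{-s}b_{\dR}^+)/\Fil^s\bigr),\\
 Q^0&=R\Gamma\bigl(F,\Fil^0(\DR\ctensor_Fb_{\dR})/\Fil^s\bigr).
\end{align*}
The limit is taken as $a_1,a_2\to a$. The map $\iota$ induces a surjection $A\to Q$. By Proposition \ref{p:descent},
\[
 R\Gamma(K,V)\simeq A\times_QQ^0,\qquad R\Gamma(K,V\otimes B^+_{\dR}/t^s)\simeq Q^0.
\]
On the other hand, let $S=[S_\varphi(V)\xrightarrow NS_\varphi(V(-1))]$. Then $C_{\st}(V)$ is the homotopy fiber product of $S$ and $\Fil^0\DR$ over $\DR$. We compare the two fiber products.

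Put $\lambda(z)=\sum_{n\ge1}z^nN^{n-1}/n!$, a finite sum. Define
\[
 \beta_J\colon[M^\bullet\xrightarrow NM^\bullet]\to R\Gamma(F,M^\bullet\ctensor t^{-s}b_J)
\]
by the inclusion on the first copy, and by sending $m$ in the second copy to the $1$-cocycle $g\mapsto\lambda(y(g))m$. Define $\beta_{J'}$ likewise. Since $\varphi\lambda(y(g))=\lambda(y(g))p\varphi$, these maps give $\beta\colon S\to A$. We have
\[
 \iota(m)=m+\lambda(\ell)Nm,\qquad\iota(\lambda(y(g))m)=(g-1)\lambda(\ell)m.
\]
So $\lambda(\ell)$ is a functorial homotopy between $S\to A\to Q$ and $S\to\DR\to Q$. Together with the inclusion $\Fil^0\DR\to Q^0$, this defines $\rho\colon C_{\st}(V)\to R\Gamma(K,V)$. All the complexes used are exact functors on the representations with $\Fil^s\DR=0$. Hence $\rho$ commutes with connecting maps.

We claim that $\Cone(S\to A)\to\Cone(\DR\to Q)$ is a quasi-isomorphism. By \eqref{e:Tate}, we may replace $Q$ by $R\Gamma(F,\DR\ctensor_F(t^{-s}b^+_{\dR}/tb_{\dR}^+))$. It then suffices to show that $\varinjlim\Cone(\beta_{J'})$ is acyclic and that $\varinjlim\Cone(\beta_J)\to\Cone(\DR\to Q)$ is a quasi-isomorphism. Both assertions can be checked on each term $M^j$, and then on the graded pieces $E$ of its filtration by the kernels of the powers of $N$. On such a piece the Galois action is trivial and $\beta$ is given by $1$ and $y$. By \eqref{e:Tate}, the inclusion $b_J\subset t^{-s}b_J$ does not change the cohomology. So the two assertions are Proposition \ref{p:annulus} for $I=[a,a]$ and for $I=[a,pa]$.

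It follows that $\Cone(\rho)\simeq\Cone(\Fil^0\DR\to Q^0)$. By \eqref{e:Tate} again,
\[
 Q^0\simeq\Fil^0\DR\oplus\log\chi\cup\Fil^0\DR[-1].
\]
Thus $H^m(K,V)\to H^m(\Cone(\rho))$ is the map \eqref{e:intrinsic}, which is $\exp^*$.
\end{proof}

To use the theorem, we bound the degrees in which $C_{\st}(V)$ has cohomology.

\begin{lemma}\label{l:Lang}
Let $\Phi$ be an additive endomorphism of a finite free $\cO_{K_0}$-module that is Frobenius-semilinear modulo $p$. Then $1-\Phi$ is surjective, and any solution modulo $p$ of $(1-\Phi)x=z$ lifts to a solution.
\end{lemma}

\begin{proof}
Modulo $p$, the map $1-\Phi$ is an \'etale isogeny of a vector group over the separably closed field $k$. So it is surjective on $k$-points. Conclude by successive approximation.
\end{proof}

\begin{proposition}\label{p:vanish}
Assume that $V$ has weights at most $n$.
\begin{enumerate}
\item Some lattice $\cL\subset M$ is stable under $p^n\varphi$ and the $\nabla_i$. The map $1-\varphi$ on $M^j$ is surjective for $j=n$ and bijective for $j>n$.
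\item The complexes $S_\varphi(V)$, $C_f(V)$ and $C_{\st}(V)$ are acyclic in degrees above $n$. The maps $H^n(C_{\st}(V))\to H^n(C_f(V))\to H^n(S_\varphi(V))$ are surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Over $K^{\mathrm{pf}}$ the module $M$ is weakly admissible, so its slopes are at least $-n$. Hence the powers of $p^n\varphi$ are bounded. The images of a $\nabla_i$-stable lattice under these powers generate a lattice $\cL$. It is $\nabla_i$-stable since $\nabla_i\varphi=p\varphi\nabla_i$. In the basis $\dlog u_I$, the map $\varphi$ on $M^j$ is $p^j\varphi$ on each coefficient. Use a geometric series for $j>n$ and Lemma \ref{l:Lang} for $j=n$.

(2) By (1), $S_\varphi(V)$ is acyclic above $n$ and $S_\varphi(V(-1))$ is acyclic above $n-1$. The complex $\DR(V)/\Fil^0$ is zero above $n-1$. The long exact sequences give the rest.
\end{proof}

Now let $K$ be any field with $k$ separably closed and let $V$ be de Rham. Choose a standard finite extension $L$ over which $V$ is semistable. Theorem \ref{t:exp} holds over $L$ by Theorem \ref{t:triangle} and Proposition \ref{p:vanish}. The map $\exp^*$ for $K$ is a direct summand of the one for $L$. This proves Theorem \ref{t:exp}.

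\section{Kummer classes and their products}\label{s:kummer}

In this section $k$ is separably closed. We start in degree $1$. We use the theorem of Brinon and Trihan \cite{BT08}: the crystalline representations of $\Gal_K$ with weights in $\{0,1\}$ are exactly the rational Tate modules of $p$-divisible groups over $\cO_K$.

\begin{proposition}\label{p:one}
Let $V=V_pG$ and $X=H^0(K,V(-1))$. Then
\[
 H^1_g(K,V)=\Kum(G)+\{p\}\cup X,\qquad\dim_{\Q_p}H_g^1(K,V)/\Kum(G)=f.
\]
If $G$ has semistable reduction, then $V$ and all extensions with class in $H^1_g(K,V)$ are semistable.
\end{proposition}

\begin{proof}
Let $H^1_f\subset H^1_{\st}$ denote the classes of crystalline and of semistable extensions of $\Q_p$.

First let $\cH$ be a $p$-divisible group over $\cO_K$ and $V'=V_p\cH$. A crystalline extension of $\Z_p$ by $T_p\cH$ is the Tate module of a $p$-divisible group $\cH'$. By Tate's full faithfulness theorem \cite{Tat67}, we get a map $\cH'\to\Q_p/\Z_p$. It is surjective on the \'etale quotient of $\cH'$. So its kernel is a $p$-divisible group, and this kernel is $\cH$ by the same theorem. Hence
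\begin{equation}\label{e:flat}
 H^1_f(K,V')=\Bigl(\varprojlim_nH^1_{\mathrm{fppf}}(\cO_K,\cH[p^n])\Bigr)\otimes\Q.
\end{equation}
Put $X'=H^0(K,V'(-1))$. As $V'$ has weights at most $1$, we have $X'=D_{\cris}(V')^{\nabla=0,\,p\varphi=1}$. For a semistable extension $U$, choose $e\in D_{\st}(U)$ lifting $1$. Then $Ne$ does not depend on $e$ and lies in $X'$. This gives a linear map $H^1_{\st}(K,V')\to X'$ with kernel $H^1_f(K,V')$, and it sends $\{p\}\cup x$ to $\pm x$. So
\begin{equation}\label{e:st}
 H^1_{\st}(K,V')=H^1_f(K,V')\oplus\{p\}\cup X'.
\end{equation}
For $\cH=\Q_p/\Z_p$, these formulas give $H^1_{\st}(K,\Q_p)=0$.

Next assume that $G$ has semistable reduction. By Raynaud's uniformization \cite[Section 1]{BX96}, $G$ is the rigid quotient of a semi-abelian variety $\widetilde G$ by a constant lattice $Y$, and $G(K)=\widetilde G(K)/Y$. The group $\widetilde G$ has a model $\widetilde\cG$ over $\cO_K$ that is an extension of an abelian scheme $\mathcal B$ by a split torus. Take $\cH=\widetilde\cG[p^\infty]$. We have an exact sequence
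\[
 0\to V'\to V\to Y\otimes\Q_p\to0,
\]
whose connecting map is the Kummer map on $Y\subset\widetilde G(K)$. In particular $X=X'$. Let $X_0\subset X$ be the span of the cocharacters of the torus. The ring $\cO_K$ is strictly henselian, so \eqref{e:flat} is $\widetilde\cG(\cO_K)^{\wedge_p}\otimes\Q$. Hence
\[
 \Kum(\widetilde G)=H^1_f(K,V')\oplus\{p\}\cup X_0.
\]
It follows that $V$ is semistable. Since $H^1_{\st}(K,\Q_p)=0$, the map $H^1_{\st}(K,V')\to H^1_{\st}(K,V)$ is surjective. Its kernel lies in $\Kum(\widetilde G)$, and it maps $\Kum(\widetilde G)$ onto $\Kum(G)$. With \eqref{e:st}, we get $H^1_{\st}(K,V)=\Kum(G)+\{p\}\cup X$ and
\begin{equation}\label{e:rank}
 H^1_{\st}(K,V)/\Kum(G)\cong X/X_0\cong\Hom(\mu_{p^\infty},\mathcal B_{\overline k}[p^\infty])\otimes\Q.
\end{equation}
The last step uses Tate's theorem and the unique lifting of homomorphisms from $\mu_{p^\infty}$.

Now let $G$ be arbitrary. By Lemma \ref{l:g}, a class lies in $H^1_g(K,V)$ if and only if it is semistable over some finite extension. Restriction and corestriction preserve the Kummer classes and the classes $\{p\}\cup x$. This gives the first formula and the last assertion.

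For the dimension, let $L/K$ be a finite Galois extension over which $G$ has semistable reduction. Then $H^1_g(K,V)/\Kum(G)$ is the $\Gal(L/K)$-fixed part of \eqref{e:rank} for $G_L$. The N\'eron model of the Weil restriction $\Weil_{L/K}G_L$ is the Weil restriction of the N\'eron model of $G_L$. So the abelian part of its geometric special fiber is $\mathcal B_{\overline k}$. This abelian part is an additive functor, and up to isogeny $G$ is the image of $\sum_{\sigma\in\Gal(L/K)}\sigma$ on $\Weil_{L/K}G_L$. Hence the abelian part for $G$ is isogenous to the fixed part of $\mathcal B_{\overline k}$, and the dimension is $f$.
\end{proof}

For the next two propositions, $K$ is standard. We describe products on $C_f$ by cocycles. Let $W$ be semistable with weights at most $n$, where $n\ge1$. Put $M=D_{\st}(W)$ and $D=D_{\dR}(W)$. The differential of $C_f(W)$ is
\[
 (\omega,\eta,\zeta)\mapsto(\nabla\omega,\ (1-\varphi)\omega-\nabla\eta,\ \omega-\nabla\zeta).
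\]
So an $n$-cocycle is a triple
\[
 (\omega,\eta,\zeta)\in M^n\oplus M^{n-1}\oplus(\gr^{-n}D\otimes\Omega_K^{n-1})
 \quad\text{with}\quad(1-\varphi)\omega=\nabla\eta.
\]
The condition $\nabla\omega=0$ is automatic, because $1-\varphi$ is injective on $M^{n+1}$.

Let $V_1$ be semistable with weights at most $1$, with modules $M_1$ and $D_1$. Let $z=(\omega_1,\eta_1,\zeta_1)$ be a $1$-cocycle of $C_f(V_1)$, with $\zeta_1$ lifted to $D_1$. It defines an extension $M_1\oplus K_0e$ of filtered $(\varphi,\nabla)$-modules by
\[
 \nabla e=\omega_1,\qquad(1-\varphi)e=\eta_1,\qquad e-\zeta_1\in\Fil^0.
\]
Tensoring with $M$ gives a connecting map $H^n(C_f(W))\to H^{n+1}(C_f(V_1\otimes W))$, which depends only on the class of $z$. To compute it, lift $x=(\omega,\eta,\zeta)$ to $(e\omega,e\eta,(e-\zeta_1)\zeta)$ and apply the differential. The result is
\begin{equation}\label{e:product}
 z\cdot x=\bigl(\omega_1\omega,\ \ \eta_1\varphi(\omega)-\omega_1\eta,\ \ \zeta_1\omega-(\omega_1-\nabla\zeta_1)\zeta\bigr),
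\end{equation}
where juxtaposition denotes the exterior product. If $z$ comes from a semistable extension, this map lifts to $C_{\st}$. By Theorem \ref{t:triangle}, the lift induces the cup product with the class of the extension, up to sign.

Two examples are needed. Let $e_0$ be the canonical basis of $D_{\st}(\Q_p(1))$. In the Kummer extension of $u_i$, take $e=v-\ell_ie_0$, where $v$ is the lift of $1$ given by $u_i^\flat$. This gives $z=(e_0\dlog u_i,0,0)$. In the Kummer extension of $p$, take $e=v-\ell e_0$ in the same way. This gives $z=0$ and $Ne=e_0$.

\begin{proposition}\label{p:span}
The products $z\cdot x$ span $H^{n+1}(C_f(V_1\otimes W))$. If $V_1=\Q_p(1)$, it is enough to let $z$ run over the classes of $u_1,\dots,u_r$.
\end{proposition}

\begin{proof}
Choose lattices $\cL_1\subset M_1$ and $\cL\subset M$ as in Proposition \ref{p:vanish}. Write $\cL^j=\bigoplus_{|I|=j}\cL\dlog u_I$, and similarly for other lattices. Then $\varphi$ preserves $\cL_1^1$ and $\cL^n$. We use only the following properties of the set of cocycles $z$.
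\begin{itemize}
\item[(a)] It has members $(\omega_a,\eta_a,\zeta_a)$ such that $\eta_a\in\cL_1$ and the $\omega_a$ form a basis of $\cL_1^1$.
\item[(b)] The $\omega_1$ of its members with $\eta_1=0$ span $(M_1^1)^{\varphi=1}$ over $\Q_p$.
\item[(c)] The elements $\omega_1-\nabla\zeta_1$ span $D_1\otimes\Omega_K^1$ over $K$.
\end{itemize}
For $V_1=\Q_p(1)$ and $\cL_1=\cO_{K_0}e_0$, the cocycles of the $u_i$ have these properties. For the set of all cocycles, (b) is clear, and (c) follows from $\nabla(u_im)-u_i\nabla m=m\,du_i$. The same identity shows that the $k^p$-subspace $\nabla(\cL_1/p)$ spans $\cL_1^1/p$ over $k$. So it is Zariski dense. Its inverse image under the \'etale isogeny $1-\varphi$ is dense too, and hence contains a basis. Lifting this basis by Lemma \ref{l:Lang} proves (a).

Let $(\theta,\xi,\upsilon)$ be an $(n+1)$-cocycle for $V_1\otimes W$. We first remove $\xi$. After scaling, $\xi\in(\cL_1\otimes\cL)^n$. By (a) and since $n\ge1$, the map
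\[
 \bigoplus_a\cL^{n-1}\to(\cL_1\otimes\cL)^n,\qquad(\eta'_a)\mapsto\sum_a\omega_a\eta_a',
\]
is surjective. Let $\tau$ be an $\cO_{K_0}$-linear section. For $\omega'=(\omega'_a)\in\bigoplus_a\cL^n$, put
\[
 \eta'=\tau\Bigl(\sum_a\eta_a\varphi(\omega'_a)-\xi\Bigr),\qquad
 \Phi(\omega')=\varphi(\omega')+\nabla\tau\Bigl(\sum_a\eta_a\varphi(\omega_a')\Bigr).
\]
The triples $(\omega'_a,\eta'_a,0)$ are cocycles if and only if $(1-\Phi)\omega'=-\nabla\tau(\xi)$. The map $\Phi$ preserves $\bigoplus_a\cL^n$. It is Frobenius-semilinear modulo $p$, because $d\varphi(c)\equiv0$ modulo $p$ for $c\in\cO_{K_0}$. So Lemma \ref{l:Lang} provides a solution. By \eqref{e:product}, the sum $\sum_a(\omega_a,\eta_a,\zeta_a)\cdot(\omega'_a,\eta'_a,0)$ has second component $\xi$.

We may therefore assume $\xi=0$. Then $\varphi\theta=\theta$, so the coefficients of $\theta$ lie in
\[
 (M_1\otimes M)^{p^{n+1}\varphi=1}=M_1^{p\varphi=1}\otimes_{\Q_p}M^{p^n\varphi=1}.
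\]
To see this equality, note that each of the three operators preserves a lattice. Its fixed vectors are then found by solving \'etale equations over $k$, so they do not change on extending scalars to $W(\overline k)$. There the equality follows from the Dieudonn\'e--Manin classification, all slopes being non-negative. By (b), we can now remove $\theta$ with products $(\omega_1,0,\zeta_1)\cdot(\omega,0,0)$, whose second components vanish. Finally, by (c), the products $z\cdot(0,0,\zeta)$ span all cocycles $(0,0,\upsilon)$.
\end{proof}

\begin{proposition}\label{p:symbols}
Let $K$ be standard and put $u_0=p$.
\begin{enumerate}
\item If $G_1,\dots,G_m$ have semistable reduction, then Theorem \ref{t:symbols} holds with $L=K$.
\item If $G$ has semistable reduction and $q\ge1$, then
\[
 H^{q+1}_g(K,V_pG(q))=\sum_{0\le i_1,\dots,i_q\le r}\{u_{i_1},\dots,u_{i_q}\}\cup\Kum(G).
\]
\end{enumerate}
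\end{proposition}

\begin{proof}
By Theorem \ref{t:triangle}, $H^m_g(K,V)$ is the image of $H^m(C_{\st}(V))$, and the two agree for $m\le1$. Kummer classes are semistable by Proposition \ref{p:one}, so all the products in question come from $C_{\st}$. It suffices to prove the statements there.

Let $V$ be semistable with weights at most $m$. The sequence
\[
 H^{m-1}(S_\varphi(V(-1)))\to H^m(C_{\st}(V))\to H^m(C_f(V))\to0
\]
is exact. The Kummer extension of $p$ has $z=0$ and $Ne=e_0$. Hence the product with $\{p\}$ is, up to sign, the composite
\[
 H^{m-1}(C_{\st}(V(-1)))\to H^{m-1}(S_\varphi(V(-1)))\to H^m(C_{\st}(V)).
\]
The first arrow is surjective by Proposition \ref{p:vanish}, and it factors through $H^{m-1}(C_f(V(-1)))$. We obtain an exact sequence
\begin{equation}\label{e:ind}
 H^{m-1}(C_f(V(-1)))\xrightarrow{\{p\}}H^m(C_{\st}(V))\to H^m(C_f(V))\to0.
\end{equation}

For $m=1$, this and Proposition \ref{p:one} show that $\Kum(G_i)$ maps onto $H^1(C_f(V_pG_i))$. By Proposition \ref{p:span} and induction, products of Kummer classes span $H^m(C_f(V))$ for $V=\bigotimes V_pG_i$. With \eqref{e:ind}, this gives the formula of Theorem \ref{t:symbols}. If $G_1$ is a torus, it is split, and we may take $G_1=\Gm$. Then $V(-1)=\bigotimes_{i\ge2}V_pG_i$, so the first term of \eqref{e:ind} is also spanned by products of Kummer classes. This proves (1). The same argument, with the second sentence of Proposition \ref{p:span}, proves (2).
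\end{proof}

For general $K$ with $k$ separably closed, take a standard finite extension $L$ over which all the $G_i$ have semistable reduction. Corestriction maps the groups $H_g^*$ of $L$ onto those of $K$, and it commutes with the product with $\{p\}$. This proves Theorem \ref{t:symbols}.

\section{Construction of the higher cycle class maps}\label{s:cycle}

We return to an arbitrary $k$ with $[k:k^p]<\infty$. The following is Theorem \ref{t:main} \eqref{m:zero}.

\begin{proposition}\label{p:zero}
The morphism $\Gr(\cG)\to R^0\Psi G$ is an isomorphism.
\end{proposition}

\begin{proof}
It suffices to show $\cG(h(R))=G(h(R)_K)$ when $\Spec R$ is the relative perfection of an affine scheme $X$ that is \'etale over an affine space. Injectivity holds because $\cG$ is separated. By \cite[Proposition 2.5]{BS24}, $\Spec R$ is the limit of the base changes of $X$ to a tower of affine spaces. Lift $X$ and the polynomial transition maps to $\cO_K$, take the colimit of the coordinate rings, and henselize along $p$. We get a filtered colimit $A$ of smooth $\cO_K$-algebras that is henselian along $p$ and has completion $h(R)$. The N\'eron property gives $\cG(A)=G(A_K)$.

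Let $x\in G(h(R)_K)$. By Jouanolou's device, choose a torsor $\pi\colon Y\to G$ under a vector bundle with $Y$ affine, and lift $x$ to $z\in Y(h(R)_K)$. By Elkik approximation \cite[Proposition 5.4.21]{GR03}, the set $Y(A_K)$ is dense in $Y(h(R)_K)$. Let $U\subset\cG$ be an affine open containing the zero section. The morphism $\pi-x$ on $Y\times_Kh(R)_K$ maps a principal open neighborhood of the section $z$ into $U_K$. For $z'\in Y(A_K)$ close to $z$, the point $\pi(z')-x$ therefore lies in $U(h(R)_K)$, with coordinates close to those of $0$. So it lies in $U(h(R))$. As $\pi(z')\in\cG(A)$, we get $x\in\cG(h(R))$.
\end{proof}

Fix $G$ and $q$. Put $T=T_pG(q)$, $V=T\otimes\Q$, $P_n=R^{q+1}\Psi(T/p^n)$ and $P=\varprojlim P_n$. We next show that $\exp^*$ is algebraic.

\begin{proposition}\label{p:eps}
There are an integer $b\ge0$ and a morphism $\varepsilon\colon P\to\cZ^q(G)$ in $\widehat\cP$ that induces $p^b\exp^*$ on $P(k')=H^{q+1}(K',T)$ for every large test field $k'$. A power of $p$ kills its cokernel.
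\end{proposition}

\begin{proof}
Choose a lattice $\Lambda_1\subset\Fil^0D$ such that the Hodge--Tate projection maps $T_pG$ into $\Lambda_1\otimes\cO_C$. Choose a lattice $\Lambda_2\subset\Omega_K^q$ and $\cO_K$-linear lifts $\Lambda_2\to H^i(K,\cO_C(q))$ of its inclusion in $H^i(K,C(q))$, for $i=q,q+1$. We may assume that $\Lambda=\Lambda_1\otimes\Lambda_2$. For each test field $k'$ we get natural maps
\[
 \alpha\colon\Lambda_2\otimes\cO_{K'}/p^n\to H^{q+1}(K',\cO_{\overline{K'}}/p^n(q)).
\]
We claim that their kernels and cokernels are killed by a power $p^c$ independent of $n$ and $k'$.

First take $K_1=h(k^{\mathrm{sep}})_K$. The cone of
\[
 (\Lambda_2\otimes\cO_{K_1})[-q]\oplus(\Lambda_2\otimes\cO_{K_1})[-q-1]\to R\Gamma(K_1,\cO_C(q))
\]
is derived $p$-complete with torsion cohomology. A derived complete torsion module has bounded exponent \cite{Bha19}. Reducing modulo $p^n$ proves the claim for $K_1$.

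In general, $k'$ is a regular extension of $k^{\mathrm{sep}}$. So $E=\overline{K_1}\otimes_{K_1}K'$ is a field, Galois over $K'$ with group $\Gal_{K_1}$, and $\cO_E=\cO_{\overline{K_1}}\otimes_{\cO_{K_1}}\cO_{K'}$. Since $k'=k\cdot k'^p$, Frobenius is surjective on $\cO_E$ modulo a uniformizer of $K$. Hence the completion of $E$ is perfectoid. By almost purity and flatness, the target of $\alpha$ is almost isomorphic to the base change of the target for $K_1$. The claim follows.

Thus $p^{2c}\alpha^{-1}$ is a well-defined homomorphism, natural in $k'$ and compatible in $n$. Composing it with the Hodge--Tate projection gives natural homomorphisms $P_n(k')\to\Lambda\otimes h(k')/p^n$. The right side is represented by a Greenberg transform of finite level, which lies in $\cP$. By Proposition \ref{p:natural}, these homomorphisms are morphisms of group schemes. Let $\varepsilon$ be their limit. By \eqref{e:HT}, it induces $p^{2c}\exp^*$ on points in large test fields.

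The group $\cZ^q(G)$ is the kernel of a morphism in $\widehat\cP$, and $\cZ^q(G)(k')\otimes\Q$ is the group \eqref{e:Z} for $K'$. By Proposition \ref{p:large} (2), $\varepsilon$ factors through $\cZ^q(G)$. Apply Theorem \ref{t:exp} over $K'$ with $n=m=q+1$. It shows that the $k'$-points of the cokernel are torsion. We conclude by Proposition \ref{p:large} (3).
\end{proof}

We now recall the motivic complex. The group $G$ is a homotopy invariant \'etale sheaf with transfers on smooth $K$-schemes. Form $G(q)=G\otimes\Z(q)=G\otimes\Gm^{\otimes q}[-q]$ in Voevodsky's category of effective \'etale motivic complexes \cite{MVW06}, and take its derived pullback to the big \'etale site. Then $G(0)=G$. We need only three standard properties.
\begin{itemize}
\item[(M1)] There are exact triangles $G(q)\xrightarrow{p^n}G(q)\to(T/p^n)[1]$. They are compatible with the projections and the inclusions among the $T/p^n$.
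\item[(M2)] There is a product $G\otimes^L\Gm^{\otimes^Lq}\to G(q)[q]$. Modulo $p^n$, it induces the cup product of Kummer classes.
\item[(M3)] For a field $E\supset K$, each element of $H^q(E,G(q))$ becomes a sum of such products over a finite extension of $E$.
\end{itemize}
The first two follow from Suslin's rigidity theorem \cite[Lectures 9 and 10]{MVW06}. For (M3), note that $G(q)[q]$ is the Suslin complex of a derived tensor product with transfers. Over an algebraically closed field, its degree $0$ cohomology is therefore generated by tensors of points.

\begin{definition}
The \emph{cycle class map modulo $p^n$ in degree $q+1$} is the first map of the exact sequence
\[
 0\to\cK_q(G)/p^n\to P_n\to R^{q+1}\Psi(G(q))
\]
in $\Ab(k_{\RPS})$ that comes from (M1). We denote its image by $F_n$.
\end{definition}

Let $j_c\colon P_n\to P_{n+c}$ be induced by the inclusion $T/p^n\to T/p^{n+c}$. It commutes with the maps to $R^{q+1}\Psi(G(q))$. Hence
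\begin{equation}\label{e:sat}
 F_n=j_c^{-1}(F_{n+c}),\qquad\text{and}\qquad j_c(x_n)=p^cx_{n+c}\ \text{ for a point $(x_n)$ of $P$}.
\end{equation}
Fix a large test field $k'$ for the rest of the proof.

\begin{proposition}\label{p:rep}
The sheaf $F_n$ is a closed subgroup of $P_n$ belonging to $\cP$. The group $\widehat F=\varprojlim F_n$ is contained in $\Ker\varepsilon$. If $q\ge1$, a power of $p$ kills $(\Ker\varepsilon)/\widehat F$.
\end{proposition}

\begin{proof}
For $q=0$, the first assertion follows from Proposition \ref{p:zero} and \cite[Proposition 9.12]{BS24}. N\'eron models commute with the base change to $\cO_{K'}$, which has ramification index $1$ \cite[Section 10.1, Proposition 3]{BLR90}. So $\widehat F(k')=G(K')^{\wedge_p}$, and $\varepsilon$ kills this group by Proposition \ref{p:one}.

Let $q\ge1$. Choose a finite extension $L/K$ over which $G$ has semistable reduction and which satisfies the conclusion of Epp's theorem. Let $u_1,\dots,u_r\in\cO_L$ lift a $p$-basis of its residue field, and put $u_0=p$. Each factor of $L\otimes_KK'$ is standard, and $u_1,\dots,u_r$ still lift a $p$-basis there. For $\mathbf i=(i_1,\dots,i_q)\in\{0,\dots,r\}^q$, multiply by $u_{i_1}\otimes\dots\otimes u_{i_q}$ and take the trace. This gives a morphism $\Weil_{L/K}G_L\to G(q)[q]$.

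Let $\Sigma$ be the product, over all $\mathbf i$, of copies of the Greenberg transform of the N\'eron model of $\Weil_{L/K}G_L$. We obtain morphisms $\Sigma/p^n\to F_n\subset P_n$. Their sources lie in $\cP$ by \cite[Proposition 9.4]{BS24}, and hence so do their images $I_n$. Put $I=\varprojlim I_n$. By (M2) and Proposition \ref{p:large},
\[
 I(k')=\sum_{\mathbf i}\cores\bigl(\{u_{i_1},\dots,u_{i_q}\}\cup G(L\otimes_KK')^{\wedge_p}\bigr).
\]
Proposition \ref{p:symbols} (2) gives $I(k')\otimes\Q=H_g^{q+1}(K',V)$, which is $(\Ker\varepsilon)(k')\otimes\Q$. The points of $\cZ^q(G)$ are torsion-free. So Proposition \ref{p:large} gives an integer $c$ with
\begin{equation}\label{e:sandwich}
 p^c\Ker\varepsilon\subset I\subset\Ker\varepsilon
\end{equation}
as group schemes.

We claim that $F_n=j_c^{-1}(I_{n+c})$. The right side is a closed subgroup of $P_n$ in $\cP$, and it is contained in $F_n$ by \eqref{e:sat}. Conversely, a section of $F_n$ is locally the class of some $x\in H^q(h(R)_K,G(q))$, with $R$ a relatively perfectly smooth domain. Embed $R$ in a large test field $k''$, and put $K''=h(k'')_K$. It suffices to show that the resulting $k''$-point of $P_n$ lies in $j_c^{-1}(I_{n+c})$.

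The classes of $x$ modulo all powers of $p$ form a point $(x_i)$ of $P(k'')=H^{q+1}(K'',T)$. By (M3), there is a finite extension $E/K''$ over which $x$ is a sum of products. We may assume that $E$ is standard and that $G_E$ has semistable reduction. The residue field of $E$ is $\aleph_1$-saturated. So Proposition \ref{p:points}, with $E$ in place of $K$, shows that $(x_i)$ is a sum of products of Kummer classes in $H^{q+1}(E,T)$ itself. By Proposition \ref{p:symbols} (1), $\exp^*$ kills it over $E$, and hence over $K''$. Thus $(x_i)$ lies in $\Ker\varepsilon$. By \eqref{e:sat} and \eqref{e:sandwich}, $j_c(x_n)=p^cx_{n+c}$ lies in $I_{n+c}$. This proves the claim.

The claim and \eqref{e:sat} give $p^c\widehat F\subset I\subset\widehat F$. So $\varepsilon$ kills $p^c\widehat F$, and hence $\widehat F$. By \eqref{e:sandwich}, $p^c$ kills $(\Ker\varepsilon)/\widehat F$.
\end{proof}

Propositions \ref{p:eps} and \ref{p:rep} prove Theorem \ref{t:main} \eqref{m:rep} and \eqref{m:eps}. The next proposition is Statement \eqref{m:ker}.

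\begin{proposition}
Let $Q=(\Ker\varepsilon)/\widehat F$. If $q\ge1$, then $Q=0$. If $q=0$, then $Q$ is pro-\'etale with group of geometric points isomorphic to $\Z_p^f$.
\end{proposition}

\begin{proof}
By \eqref{e:sat}, if $x\in P(k')$ and $px\in\widehat F(k')$, then $x\in\widehat F(k')$. So $Q(k')$ is torsion-free. For $q\ge1$ it is also torsion, and therefore $Q=0$.

Let $q=0$. The $\Z_p$-module $Q(k')$ is torsion-free and $p$-adically separated, and it has rank $f$ by Proposition \ref{p:one} over $K'$. Hence it is free of rank $f$. So $Q_n=Q/p^nQ$ has exactly $p^{nf}$ points in every large test field. The scheme $Q_n\times_kk'$ is reduced, and the residue fields of its generic points are relatively perfect. They embed in large test fields, so all generic points are $k'$-rational, and there are finitely many of them. Thus $Q_n$ is finite \'etale. Finally $Q=\varprojlim Q_n$, since $Q$ is a limit of groups killed by powers of $p$.
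\end{proof}

The proof of Theorem \ref{t:main} is now complete.

\begin{proof}[Proof of Corollary \ref{c:main}]
The points of $\cZ^q(G)$ are torsion-free. So by Theorem \ref{t:main} \eqref{m:eps}, we have $\varepsilon=0$ if and only if $\cZ^q(G)=0$. With Statement \eqref{m:ker}, this gives the criterion.

(1) We have $\Fil^0D=0$ exactly when $G$ is a torus, and then $f=0$. Since $\Omega_K^{r+1}=0$, the group $\cZ^r(G)$ is the whole Greenberg transform of $\Lambda$.

(2) The Kodaira--Spencer map is linear and kills horizontal sections. So $\cZ^0(G)=0$ when it is injective.

(3) If $dj\ne0$, the Kodaira--Spencer map is non-zero, hence injective. For an elliptic curve, $f\ne0$ exactly when the reduction is good ordinary.
\end{proof}

We end with the counterexample announced in the introduction. Since $\Z(2)=\Gm(1)[-1]$, it also shows that the degree in Theorem \ref{t:main} \eqref{m:rep} cannot be lowered.

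\begin{proposition}\label{p:counter}
Let $k=\overline\F_p$ and $K=W(k)[1/p](\zeta_p)$. The subsheaf $\mathcal F=R^1\Psi(\Z(2))/p$ of $R^1\Psi(\mu_p^{\otimes2})$ is not represented by a closed subgroup scheme.
\end{proposition}

\begin{proof}
For a field $E\supset\Q(\zeta_p)$, we have $H^2(E,\Z(2))=K_2(E)$ by the Merkurjev--Suslin theorem. Hence the image of $H^1(E,\Z(2))$ in $H^1(E,\mu_p^{\otimes2})\cong E^\times/p$ is the kernel $\mathcal N(E)$ of the map $E^\times/p\to K_2(E)$ given by the Steinberg symbol with $\zeta_p$.

Let $E$ be a finite unramified extension of $\Q_p(\zeta_p)$. The torsion subgroup of $K_2(E)$ is cyclic \cite{Mer83}, so $\mathcal N(E)$ has index at most $p$ in $E^\times/p$. The kernel of $E^\times/p\to K^\times/p$ has order $p$. Letting $E$ grow, we see that $\mathcal F(k)=\mathcal N(K)$ is infinite.

Suppose that $\mathcal F$ is a closed subgroup. It is then the perfection of an algebraic group of positive dimension. A geometric generic point, with values in a test field $k'$, gives an element of $\mathcal N(K')$ that does not come from $K^\times/p$. But by Suslin's theorem \cite[Section 3]{Sus87}, every element of $\mathcal N(K')$ is represented by a number algebraic over $\Q$. Since $K$ is algebraically closed in $K'$, this is a contradiction.
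\end{proof}

\begin{thebibliography}{MVW06}

\bibitem[B\'eg81]{Beg81} L.~B\'egueri, \emph{Dualit\'e sur un corps local \`a corps r\'esiduel alg\'ebriquement clos}, M\'em. Soc. Math. France \textbf{4} (1980/81).

\bibitem[Ber02]{Ber02} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002).

\bibitem[Ber08]{Ber08} L.~Berger, \emph{Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires}, Algebra Number Theory \textbf{2} (2008); arXiv:0704.1083.

\bibitem[BS24]{BS24} A.~Bertapelle and T.~Suzuki, \emph{The relatively perfect Greenberg transform and cycle class maps}, arXiv:2009.05084, version of May 2024.

\bibitem[Bha19]{Bha19} B.~Bhatt, \emph{Torsion completions are bounded}, J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem[BM21]{BM21} B.~Bhatt and A.~Mathew, \emph{The arc-topology}, Duke Math. J. \textbf{170} (2021).

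\bibitem[BK86]{BK86} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986).

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BX96]{BX96} S.~Bosch and X.~Xarles, \emph{Component groups of N\'eron models via rigid uniformization}, Math. Ann. \textbf{306} (1996).

\bibitem[Bri06]{Bri06} O.~Brinon, \emph{Repr\'esentations cristallines dans le cas d'un corps r\'esiduel imparfait}, Ann. Inst. Fourier \textbf{56} (2006).

\bibitem[BT08]{BT08} O.~Brinon and F.~Trihan, \emph{Repr\'esentations cristallines et $F$-cristaux: le cas d'un corps r\'esiduel imparfait}, Rend. Semin. Mat. Univ. Padova \textbf{119} (2008), 141--171.

\bibitem[CN17]{CN17} P.~Colmez and W.~Nizio\l, \emph{Syntomic complexes and $p$-adic nearby cycles}, Invent. Math. \textbf{208} (2017).

\bibitem[Epp73]{Epp73} H.~Epp, \emph{Eliminating wild ramification}, Invent. Math. \textbf{19} (1973).

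\bibitem[FF18]{FF18} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[GR03]{GR03} O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. \textbf{1800}, Springer, 2003.

\bibitem[Gaz17]{Gaz17} E.~Gazaki, \emph{A finer Tate duality theorem for local Galois symbols}, arXiv:1703.06974.

\bibitem[Hyo86]{Hyo86} O.~Hyodo, \emph{On the Hodge--Tate decomposition in the imperfect residue field case}, J. Reine Angew. Math. \textbf{365} (1986).

\bibitem[Kat99]{Kat99} K.~Kato, \emph{Generalized explicit reciprocity laws}, Adv. Stud. Contemp. Math. (Pusan) \textbf{1} (1999).

\bibitem[KS19]{KS19} K.~Kato and T.~Suzuki, \emph{Duality theories for $p$-primary \'etale cohomology III}, J. Math. Sci. Univ. Tokyo \textbf{26} (2019).

\bibitem[KL15]{KL15} K.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

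\bibitem[MVW06]{MVW06} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. \textbf{2}, 2006.

\bibitem[Mer83]{Mer83} A.~Merkurjev, \emph{On the torsion in $K_2$ of local fields}, Ann. of Math. \textbf{118} (1983).

\bibitem[Mor14]{Mor14} K.~Morita, \emph{Crystalline and semi-stable representations in the imperfect residue field case}, Asian J. Math. \textbf{18} (2014); arXiv:1105.0846.

\bibitem[Nek93]{Nek93} J.~Nekov\'a\v r, \emph{On $p$-adic height pairings}, S\'eminaire de Th\'eorie des Nombres, Paris, 1990--91, Progr. Math. \textbf{108}, Birkh\"auser, 1993.

\bibitem[Ohk13]{Ohk13} S.~Ohkubo, \emph{The $p$-adic monodromy theorem in the imperfect residue field case}, Algebra Number Theory \textbf{7} (2013); arXiv:1205.3457.

\bibitem[Sch13]{Sch13} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013).

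\bibitem[Sus87]{Sus87} A.~Suslin, \emph{Torsion in $K_2$ of fields}, $K$-Theory \textbf{1} (1987).

\bibitem[Suz20]{Suz20} T.~Suzuki, \emph{Grothendieck's pairing on N\'eron component groups: Galois descent from the semistable case}, Kyoto J. Math. \textbf{60} (2020); arXiv:1410.3046.

\bibitem[Tat67]{Tat67} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem[Zer11]{Zer11} S.~Zerbes, \emph{Bloch--Kato exponential maps for local fields with imperfect residue fields}, Proc. Lond. Math. Soc. \textbf{103} (2011); arXiv:0806.2122.

\end{thebibliography}

\end{document}
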